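\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{One-way tuning and exact counting of Feshbach resonances in ultracold $^{6}$Li-$^{133}$Cs mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a monotonicity law for the coupled-channel scattering length $a(B)$ of $^{6}$Li and $^{133}$Cs in the two lowest spin channels. Above 750~G, the ratio $(a-a_T)/P$ increases strictly between its poles, where $a_T$ is the triplet scattering length and $P(B)$ is the singlet fraction of the free atom pair. The singlet potential is arbitrary. The triplet potential need only have no level within 3.9~GHz of threshold, as is the case for LiCs. Every molecular level therefore crosses threshold in the same direction, and two node counts give the exact number of crossings in any field interval. Under two further single-channel conditions, the two channels have at most two and three $s$-wave resonances between 750 and 4000~G. The five known resonances attain this bound.
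\end{abstract}

\maketitle

Magnetic Feshbach resonances are the standard means of setting the interaction strength in an ultracold gas \cite{Chin}. To use them, one must know where the poles of the scattering length lie, on which side of each pole the molecule exists, and whether any pole has been overlooked.

The Bose-Fermi mixture of $^{133}$Cs and $^{6}$Li is among the best studied cases. Tung \textit{et al.} \cite{Tung} and Repp \textit{et al.} \cite{Repp} found two $s$-wave resonances in the lowest channel (843 and 893~G) and three in the next (816, 889, and 943~G). Reference~\cite{Tung} fitted them with a coupled-channel model and described $a(B)$ from 750 to 1000~G by a product formula. It also argued from zero-field binding energies that no further level reaches threshold below 4000~G. Later work compared approximate models \cite{Pires} and refined the positions to 10--25~mG \cite{Ulmanis,Johansen}.

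These descriptions rest on particular fitted potentials or on approximate models. The usual numerical search counts bound states by their nodes \cite{Johnson}. As Hutson and Le Sueur point out, that count is not guaranteed to be monotonic in the field, so two levels crossing in opposite directions can be missed \cite{Hutson}. The closest rigorous work is that of Carlone \textit{et al.} \cite{Carlone}. It treats two fixed channels with a linear detuning and no open-channel bound state, and it obtains an exact count at weak coupling.

In this Rapid Communication, we prove monotonicity for the full eight- and eleven-channel Li-Cs problems at arbitrary exchange coupling, and we use it to bound the number of resonances. We know of no earlier result of this kind for the hyperfine Hamiltonian.

The difficulty is that the channels themselves rotate with the field. Measured from the open threshold, the Zeeman operator has both signs, and we show below that a level can indeed cross threshold backward. We remove the negative part with a virial identity in spin space, in the spirit of positive-commutator methods \cite{Mourre}.

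We label Li by $j=1$ and Cs by $j=2$. Channel $a$ has Li in $|1/2,1/2\rangle$, channel $b$ has Li in $|1/2,-1/2\rangle$, and both have Cs in $|3,3\rangle$. Energies are in GHz, and lengths are scaled so that $\hbar^2/2\mu=1$. At fixed total spin projection, the $s$-wave Hamiltonian is
\begin{equation}
H=-\partial_r^2+V_SP_S+V_TP_T+K,\qquad \psi(0)=0 .
\end{equation}
Here $P_S$ and $P_T$ project on the electron singlet and triplet. The potentials are real and bounded, coincide beyond some radius $r_0$, and decay as $r^{-6}$. We neglect the weak spin-dipole interaction. The spin matrix is
\begin{equation}
K=\sum_j\left(A_j\,\mathbf{i}_j\cdot\mathbf{s}_j+\beta s_{jz}\right)-E_o ,
\end{equation}
with $A_1=0.15214$, $A_2=2.29816$ \cite{Arimondo}, and $\beta=B\times2.8034$~MHz/G. The threshold $E_o$ is chosen so that the open channel $|o\rangle$ obeys $K|o\rangle=0$. For $B\ge750$~G we have $\beta\ge2.10$, and all other channels are closed. The nuclear Zeeman terms are restored below. A prime denotes $d/d\beta$.

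The Breit-Rabi angles $\theta_j$ and gaps $\Delta_j$ are defined by
\begin{equation}
\Delta_j\cos2\theta_j=\beta+A_jm_j,\qquad \Delta_j\sin2\theta_j=2\gamma_j ,
\end{equation}
with $m_1=\pm1/2$, $m_2=3$, $\gamma_1=A_1/\sqrt2$, and $\gamma_2=\sqrt7A_2/2$. We write $t_j=\tan\theta_j$, $p_j=\sin^2\theta_j$, $q_j=\sin\theta_j\cos\theta_j$, and $p=p_1+p_2$. Then $K'=n_\uparrow-p$, where $n_\uparrow$ is the number of electrons with spin up. The singlet fraction
\begin{equation}
P=\langle o|P_S|o\rangle=\tfrac14\left(1-\cos2\theta_1\cos2\theta_2\right)
\end{equation}
decreases with the field.

Let $N(B)$ be the number of bound states of $H$. A threshold state is a nonzero bounded solution of $H\psi=0$. We assume the following.

(A) The triplet scattering length $a_T$ is finite, and every triplet $s$-wave level is bound by more than $E=3.9$~GHz.

For $^{6}$Li$^{133}$Cs, $a_T=-34.3a_0$ and the last triplet level is bound by 3.942~GHz \cite{Repp}.

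\textit{Theorem 1.} Assume (A) and $V_S\ne V_T$. In both channels, for $B\ge750$~G:

(i) $F=(a-a_T)/P$ increases strictly between poles.

(ii) $N(B)$ never increases. The difference $N(B_1)-N(B_2)$ equals the number of threshold states with $B_1<B\le B_2$, counted with multiplicity.

(iii) Every pole of $a$ is simple and comes from a threshold state, and $a\to+\infty$ on its low-field side.

We begin the proof by constructing two spin matrices. The four states with the same $m_1$ and $m_2$ as the open channel form what we call the central block. Labeled by the Li and Cs electron spins, they are $d={\downarrow\downarrow}$, $x_1={\uparrow\downarrow}$, $x_2={\downarrow\uparrow}$, and $z={\uparrow\uparrow}$. The open channel is proportional to
\begin{equation}
\hat o=d-t_1x_1-t_2x_2+t_1t_2z .
\end{equation}
Let $\bar x_j$ be $x_j$ with the two electron spins exchanged. These two states lie outside the central block. With $\tan\phi=t_1/t_2$, define
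\begin{align}
\ell&=\sin^2\!\phi/\Delta_1+\cos^2\!\phi/\Delta_2,\nonumber\\
\omega&=(1/\Delta_1-1/\Delta_2)\sin\phi\cos\phi,\nonumber\\
\omega_0&=(1/\Delta_1+1/\Delta_2-\ell)\,t_1t_2,\nonumber\\
\nu&=\ell-\omega_0t_1t_2 ,
\end{align}
and
\begin{align}
O&=\omega\big(|x_2\rangle\langle x_1|+|\bar x_2\rangle\langle\bar x_1|\big)+\omega_0|d\rangle\langle z|-\mathrm{H.c.},\nonumber\\
Y&=\nu\,|d\rangle\langle d| .
\end{align}
The matrix $O$ is antisymmetric. It commutes with electron exchange, and hence with the potential. The matrix $Y$ acts only on a triplet state.

Using $t_j'=-t_j/\Delta_j$, one checks component by component that $(O+Y)\hat o=\hat o'+\ell\hat o$. Therefore $(O+Y)o=o'-c\,o$ for some scalar $c$. Taking the product with $P_So$ and with $o$ gives
\begin{equation}
2c=P'/P,\qquad \nu\langle d|o\rangle^2=-c. \label{c}
\end{equation}
Since $K'o=-Ko'$, the symmetric matrix
\begin{equation}
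\Gamma=K'+[K,O]+KY+YK-\frac{2}{E}KYK
\end{equation}
annihilates the open channel. It contains no information about the potentials.

Now take any real zero-energy solution with $\psi\to(\alpha r-\tilde a)\,o$ and decaying closed-channel components. Because $O$ commutes with the potential, $\int\psi\cdot[K,O]\psi\,dr$ reduces to the boundary term $2\,\partial_r\psi\cdot O\psi$. This vanishes, since $o\cdot Oo=0$.

Next let $w=d\cdot\psi$ and $f=d\cdot K\psi$. The function $f$ decays exponentially. Since $d$ is a pure triplet, $H_Tw=-f$ with $H_T=-\partial_r^2+V_T$. Let $u_T\to r-a_T$ be the regular zero-energy solution of $H_T$, and let $G_T=\lim_{\epsilon\downarrow0}(H_T+\epsilon)^{-1}$. Green's identity gives
\begin{align}
w&=\alpha\langle d|o\rangle u_T-G_Tf,\nonumber\\
\textstyle\int u_Tf\,dr&=\langle d|o\rangle(\tilde a-\alpha a_T).
\end{align}
We insert these in $\int\psi\cdot(KY+YK)\psi\,dr=2\nu\int wf\,dr$ and use Eq.~(\ref{c}). The result is the exact identity
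\begin{multline}
\int\psi\cdot K'\psi\,dr-\frac{P'}{P}\,\alpha(\tilde a-\alpha a_T)\\
=\int\psi\cdot\Gamma\psi\,dr+2\nu\left[\langle f,G_Tf\rangle+\frac{\|f\|^2}{E}\right].\label{id}
\end{multline}
By (A), the spectrum of $H_T$ avoids $[-E,0)$, so the square bracket is nonnegative.

For $\alpha=1$, differentiating $H\psi=0$ and applying Green's identity gives $a'=\int\psi\cdot K'\psi\,dr$. The left side of Eq.~(\ref{id}) is then $PF'$. For a threshold state, $\alpha=0$ and the left side is $\int\psi\cdot K'\psi\,dr$. It remains to show that $\nu>0$ and $\int\psi\cdot\Gamma\psi\,dr>0$.

All the bounds we need follow from values at $\beta=2.10$. The angles $\theta_j$ decrease with $\beta$. So does $\phi$, because $(\ln\tan\phi)'=1/\Delta_2-1/\Delta_1<0$. Since $\Delta_j'=\cos2\theta_j$ and $\theta_1<\theta_2$, the quantities $\Delta_2-\Delta_1$, $\Delta_2/\Delta_1$, and $\omega$ also decrease. So does $\omega(1-p)$, because $\omega'/\omega\le-\cos2\theta_1/\Delta_1$ while $-p'\le2p/\Delta_1$. Finally, $\Delta_jp_j=\gamma_jt_j$ decreases. Table~\ref{t1} therefore holds for all $\beta\ge2.10$. It implies
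\begin{equation}
\nu>0,\quad \nu\Delta_1\le1,\quad \nu\Delta_2\le1.127,\quad \omega_0\le\frac{t_1t_2}{\Delta_1}. \label{nu}
\end{equation}

\begin{table}
\caption{Upper bounds valid in both channels for $B\ge750$~G. They are the channel-$b$ values at $\beta=2.10$, where $\Delta_1=2.035$ and $\Delta_2=10.857$, rounded up.}\label{t1}
\begin{tabular}{llll}
\hline\hline
$p_1$ & 0.00281 & $p_2$ & 0.0858\\
$q_1$ & 0.0529 & $q_2$ & 0.281\\
$\Delta_1p_1$ & 0.0058 & $\Delta_2p_2$ & 0.932\\
$\sin^2\phi$ & 0.0291 & $t_1t_2$ & 0.0163\\
$\Delta_2/\Delta_1$ & 5.34 & $\Delta_2-\Delta_1$ & 8.83\\
$\omega$ & 0.0671\quad{} & $(\Delta_2-\Delta_1)\,\omega(1-p)$\quad{} & 0.540\\
\hline\hline
\end{tabular}
\end{table}

The matrix $\Gamma$ does not connect the central block to the other states. The central block contains three closed channels, with Li excited, Cs excited, or both. Their gaps are $\Delta_1$, $\Delta_2$, and $\Delta_3=\Delta_1+\Delta_2$. Their overlaps with $d$ are $d_1=\sin\theta_1\cos\theta_2$, $d_2=\cos\theta_1\sin\theta_2$, and $d_3=\sin\theta_1\sin\theta_2$. With
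\begin{equation}
T_{ik}=\nu d_id_k\left(\Delta_i+\Delta_k-2\Delta_i\Delta_k/E\right),
\end{equation}
the matrix elements in this basis are
\begin{align}
\Gamma_{11}&=1-2p_1+T_{11},\qquad \Gamma_{22}=1-2p_2+T_{22},\nonumber\\
\Gamma_{33}&=2-2p+T_{33},\nonumber\\
\Gamma_{12}&=(\Delta_2-\Delta_1)[\omega(1-p)-\omega_0(p_2-p_1)]+T_{12},\nonumber\\
\Gamma_{13}&=-q_2+\Delta_2q_1(\omega-\omega_0)+T_{13},\nonumber\\
\Gamma_{23}&=-q_1-\Delta_1q_2(\omega+\omega_0)+T_{23}.\label{G}
\end{align}
Each $T_{ik}$ is a difference of two positive terms. We bound these terms separately with Table~\ref{t1}, Eq.~(\ref{nu}), and $\Delta_1q_1=\gamma_1$. This gives $T_{11}\ge-0.003$, $T_{33}\ge-0.004$, $|T_{12}|\le0.032$, $|T_{13}|\le0.003$, and $|T_{23}|\le0.054$. Because $\Delta_2>E$, we also have $T_{22}\ge2.254\,p_2(1-\Delta_2/E)$. Hence
\begin{gather}
\Gamma_{11}\ge0.99,\quad\Gamma_{22}\ge0.46,\quad\Gamma_{33}\ge1.81,\nonumber\\
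|\Gamma_{12}|\le0.58,\quad|\Gamma_{13}|\le0.33,\quad|\Gamma_{23}|\le0.16 .
\end{gather}
With the weights $v=(1,\,1.47,\,0.32)$, every row obeys $\Gamma_{ii}v_i>\sum_{k\ne i}|\Gamma_{ik}|v_k$. This $3\times3$ matrix is therefore positive definite.

Outside the central block, $\Gamma=n_\uparrow-p+[K,O]$. Let $\xi_j$ be the component of $\psi$ along $\bar x_j$. The Cs hyperfine term couples $\bar x_2$ to an ${\uparrow\uparrow}$ state, with component $\zeta_+$ and matrix element $\gamma_3=\sqrt3A_2$. In channel $a$, the Li hyperfine term couples $\bar x_1$ to an ${\uparrow\uparrow}$ state with component $\zeta_-$. In channel $b$, it couples $\bar x_2$ to a second ${\downarrow\downarrow}$ state with component $\tilde w$. The commutator contributes
\begin{equation}
2\omega\left(-\kappa\,\xi_1\xi_2+\gamma_3\xi_1\zeta_+-\gamma_1\xi_2\zeta_-+\gamma_1\xi_1\tilde w\right),
\end{equation}
where $\kappa=3A_2\mp A_1/2\le6.98$. We have $\omega\kappa\le0.47$, $\omega\gamma_3\le0.27$, and $\omega\gamma_1\le0.008$.

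The only negative diagonal term is $-p\tilde w^2$, in channel $b$. This component is again a pure triplet, so
\begin{equation}
(H_T+\eta)\tilde w=-\gamma_3\xi_3-\gamma_1\xi_2 .
\end{equation}
Here $\xi_3$ is the component on the state reached by a Cs hyperfine flip, and
\begin{equation}
\eta=\Delta_1p_1+\Delta_2p_2+\tfrac12(A_2-A_1)\le2.011 .
\end{equation}
Put $s^2=\|\xi_2\|^2+\|\xi_3\|^2$. By (A),
\begin{equation}
\|\tilde w\|^2\le\frac{15.86\,s^2}{\min(\eta,\,E-\eta)^2}.
\end{equation}
Now $p\le1.03(\Delta_2p_2/\gamma_2)^2$ and $\eta\ge\Delta_2p_2+1.07$, so $p/\eta^2\le0.025$. Also $p/(E-\eta)^2\le0.025$. It follows that $p\|\tilde w\|^2\le0.397s^2$ and $\|\tilde w\|\le3.73s$. The cross term containing $\tilde w$ is then at most $0.03(\|\xi_1\|^2+s^2)$ in magnitude.

Since $1-p\ge0.911$, the outer states contribute to $\int\psi\cdot\Gamma\psi\,dr$, in either channel, at least
\begin{multline}
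0.88\|\xi_1\|^2+0.48s^2+1.9\|\zeta_+\|^2\\
-0.94\|\xi_1\|\|\xi_2\|-0.54\|\xi_1\|\|\zeta_+\| ,
\end{multline}
plus $0.9$ times the squared norm of the remaining components other than $\tilde w$. In channel $a$ we set $\xi_3=0$. This form is positive definite, because $0.47^2/0.48+0.27^2/1.9<0.88$.

Thus $\int\psi\cdot\Gamma\psi\,dr>0$ unless $\psi=u(r)\,o$ is purely open channel. In that case the singlet and triplet parts of $H\psi=0$ would give $(V_S-V_T)u=0$. The zeros of $u$ are isolated, so this contradicts $V_S\ne V_T$. Part (i) follows.

For parts (ii) and (iii), we match solutions at a radius $R>r_0$. We choose $R$ so that, near the field considered, a hard wall at $R$ leaves no threshold state on either side. Let $D(\beta)$ be the interior minus the exterior logarithmic-derivative matrix at zero energy, using bounded exterior solutions. This matrix is symmetric and analytic in $\beta$, and its kernel corresponds to the threshold states.

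Splitting the quadratic form of $H$ at $R$ gives the usual node count, $N=N_{\rm wall}+n_-(D)$. Here $n_-$ counts negative eigenvalues, and the hard-wall count $N_{\rm wall}$ is locally constant. On $\ker D$, Green's identity and Eq.~(\ref{id}) give
\begin{equation}
\psi(R)\cdot D'\psi(R)=\int\psi\cdot K'\psi\,dr>0 .
\end{equation}
Every eigenvalue of $D$ therefore passes through zero upward, with nonzero slope. This proves (ii).

If $\varphi_0\to1$ and $\varphi_1\to r$ are the exterior zero-energy solutions, matching also gives
\begin{equation}
a=\frac{\varphi_1(R)}{\varphi_0(R)}-\frac{o\cdot D^{-1}o}{\varphi_0(R)^2}.
\end{equation}
The poles of $D^{-1}$ are simple and have positive semidefinite residues. This proves (iii) and completes the proof of Theorem~1.

The physical Zeeman operator changes nothing essential. It multiplies the Li field by $0.9999$ and adds a term of magnitude $2.4\times10^{-5}\beta m_1$, which is constant on the central block. The construction holds with $1/\Delta_1$ multiplied by the same factor. Up to 1~T, the changes fit within the slack of the bounds given here and below.

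Theorem~1 has four direct consequences. First, every Feshbach molecule in this range lies on the low-field side of its resonance. Second, bisection on the node count finds every resonance, however narrow, so the failure described in Ref.~\cite{Hutson} cannot occur. Third, there is exactly one field with $a=a_T$ between neighboring poles. The pattern of one zero per pole used in product formulas \cite{Lange,Jachymski} is thus exact for $a-a_T$. Because $P$ decreases, every value $a<a_T$ is also reached exactly once between neighboring poles. Fourth, deepening either potential while keeping (A) can move a resonance, labeled by its value of $N$, only to higher field.

The construction also covers the ground channel of any two different alkali atoms with $A_j>0$, with $E$ any energy below the last triplet binding energy. There is then no second ${\downarrow\downarrow}$ state. As $\beta\to\infty$ we have $\omega=O(\beta^{-2})$ and $T_{ik}=O(\beta^{-1})$, so $\Gamma$ tends to $n_\uparrow\ge1$ on the closed channels. Theorem~1 therefore holds for every such pair above a field that depends only on the atomic constants and $E$.

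Some condition like (A) is necessary. Let $V_0$ have a bounded zero-energy solution $u_0$, and take $W\ge0$ nonzero and of finite range. Set $V_T=V_0-\epsilon W$ and $V_S=V_T+\epsilon W/P(B_*)$ for a generic field $B_*$. To first order in $\epsilon$, the small eigenvalue of $D$ is a positive multiple of
\begin{equation}
\epsilon\left[P(B)/P(B_*)-1\right]\int Wu_0^2\,dr .
\end{equation}
For small $\epsilon>0$, it passes from positive to negative as $B$ increases through the neighborhood of $B_*$. A molecule then appears on the high-field side, even in the ground channel.

We now turn monotonicity into a count, using two more conditions. Each concerns a single channel and involves no spins.

(B) Apart from the last level of each potential, the singlet levels are bound by more than 22~GHz and the triplet levels by more than 33~GHz.

(C) Raising either potential by 10~GHz for $r>r_0$ reduces its number of negative-energy levels.

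\textit{Theorem 2.} Under (A)--(C), the range $750\ \mathrm{G}<B\le4000$~G contains at most two threshold states in channel $a$ and at most three in channel $b$.

Let $N_0$ be the number of bound states when $K$ is set to zero. Channels $a$ and $b$ have $n=8$ and $11$ spin states. Of these, $n_4=5$ and $6$ channels have Cs in its upper hyperfine manifold, and $n_\downarrow=1$ and $2$ states have both electron spins down. We show that
\begin{equation}
N(750\,\mathrm{G})\le N_0-n_4,\quad N(4000\,\mathrm{G})\ge N_0-n+n_\downarrow .\label{count}
\end{equation}
Theorem~1 then bounds the number of threshold states by $n-n_4-n_\downarrow$, which is 2 and 3.

At 750~G the $n_4$ upper channels have gaps above 10.3~GHz. Let $\Pi$ project on them. Replacing $K$ by $10\,\Pi$ for $r>r_0$, and by zero for $r<r_0$, lowers $H$ and can only raise the count to some $\tilde N$.

We evaluate this count by matching at $r_0$, at a generic energy just below zero. The interior logarithmic derivative is $L=L_SP_S+L_TP_T$. The exterior one is $\Lambda=\Lambda_0(1-\Pi)+\Lambda_1\Pi$, where $\Lambda_1$ and $\Lambda_0$ are the scalar values with and without the step. If the step removes $k\ge0$ exterior hard-wall levels, then
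\begin{equation}
N_0-\tilde N=n_4k+n_-(L-\Lambda_0)-n_-(L-\Lambda).
\end{equation}
There are three cases.

If $k\ge2$, the last two terms differ by at most the rank $n_4$ of $\Pi$.

If $k=1$, condition (C) says that $L_\sigma<\Lambda_1$ implies $L_\sigma<\Lambda_0$, for $\sigma=S,T$. Since $\Lambda\le\max(\Lambda_0,\Lambda_1)$, we get $n_-(L-\Lambda)\le n_-(L-\Lambda_0)$.

If $k=0$, condition (C) says that $\Lambda_1\le L_\sigma<\Lambda_0$. Then $n_-(L-\Lambda_0)=n$, while $L-\Lambda$ is nonnegative on the range of $\Pi$.

In each case $N_0-\tilde N\ge n_4$, which is the first inequality in Eq.~(\ref{count}).

At 4000~G, let $\Pi_\downarrow$ project on the ${\downarrow\downarrow}$ states. We claim that
\begin{equation}
K\le3.9\,\Pi_\downarrow+22\,P_S+33\,(P_T-\Pi_\downarrow).\label{K}
\end{equation}
The right side commutes with the potential. By (A) and (B), it unbinds no level in a ${\downarrow\downarrow}$ state and at most one level in each other spin state. The claim therefore gives the second inequality in Eq.~(\ref{count}).

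To verify it, we bound the Li hyperfine flip between a spin-down amplitude $x$ and a spin-up amplitude $y$ by $2\gamma_1xy\le\gamma_1(0.1x^2+10y^2)$. The problem then splits into sectors containing the states ${\downarrow\downarrow}(m+1)$, ${\downarrow\uparrow}(m)$, ${\uparrow\downarrow}(m)$, and ${\uparrow\uparrow}(m-1)$. The argument is the Cs nuclear projection $m_I$.

The Li energy is at most $-0.06$ for spin down and $11.30$ for spin up when $m=3/2$. In the other sectors it is at most $0.09$ and $12.37$. The Cs energy is at most $4.52-1.149m_I$ for spin down and $15.74+1.149m_I$ for spin up. The squared Cs flip element is $19.81$, $15.85$, or $9.25$ when the smaller $m_I$ is $1/2$, $3/2$, or $5/2$.

Eliminating the ${\downarrow\downarrow}$ and ${\uparrow\uparrow}$ states from the difference of the two sides of Eq.~(\ref{K}) raises the ${\downarrow\uparrow}$ and ${\uparrow\downarrow}$ energies to $e_+$ and $e_-$. The inequality holds if $e_\pm<27.5$ and
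\begin{equation}
Q\equiv(27.5-e_+)(27.5-e_-)\ge5.5^2=30.25 .
\end{equation}
Table~\ref{t2} shows that this is so in every sector, which completes the proof of Theorem~2.

\begin{table}
\caption{Upper bounds on the diagonal energies (GHz) at 4000~G, and the resulting lower bound on $Q$. The $m=9/2$ sector has a single state, whose energy is below 33.}\label{t2}
\begin{tabular}{cccccccc}
\hline\hline
$m$ & ${\downarrow\downarrow}$ & ${\downarrow\uparrow}$ & ${\uparrow\downarrow}$ & ${\uparrow\uparrow}$ & $e_+$ & $e_-$ & $Q$\\
\hline
3/2 & 1.59 & 17.41 & 14.10 & 27.62 & 24.28 & 17.79 & 31.2\\
5/2 & 0.59 & 18.71 & 14.02 & 29.84 & 21.51 & 19.04 & 50.6\\
7/2 & -- & 19.86 & 12.87 & 30.99 & 19.86 & 17.48 & 76.5\\
9/2 & -- & -- & -- & 32.14 & -- & -- & --\\
\hline\hline
\end{tabular}
\end{table}

For the real LiCs potentials, (A) is taken from Ref.~\cite{Repp}, whereas we have only estimates for (B) and (C). In a van der Waals potential, the cube roots of successive binding energies differ by about $3.08E_{\rm vdW}^{1/3}$ \cite{Gao}, with $E_{\rm vdW}=157$~MHz here \cite{Ulmanis}. Starting from the last levels at 1.566 and 3.942~GHz \cite{Repp}, this places the next singlet and triplet levels near 22.5 and 34~GHz. A uniform 10-GHz shift removes the last triplet level with about 0.35 of a level spacing to spare, and the singlet level with more. Exempting the region inside $r_0\approx30a_0$, beyond which exchange is negligible, gives back about 0.14 in the WKB approximation. These estimates support (B) and (C) but are not part of the proofs.

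In conclusion, the scattering length of $^{6}$Li and $^{133}$Cs obeys an exact monotonicity law above 750~G, whatever the singlet potential and the strength of the exchange coupling. Any potentials that satisfy (A)--(C) and reproduce the five observed resonances have no other $s$-wave resonance in these channels between 750 and 4000~G, not even one of zero width. We have not refined the measured positions. Our results do not cover lower fields, or resonances from higher partial waves \cite{Repp,Zhu}. Extending the law to zero field, where the Li spin decouples rapidly from its nucleus, remains open.

\end{document}
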